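\documentclass[10pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\cE}{\mathcal E}

\title[Superstable trajectories in linear viscoelasticity]{Superstable Trajectories and the Fastest Energy Decay in Linear Viscoelasticity}
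\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the fastest possible order of energy decay in linear viscoelasticity. The memory kernel is any nonincreasing function of mass less than one. Every nonzero solution without prehistory satisfies $E(t)\ge c(1+t)^{-4\sqrt{\lambda_*}\,t}$ for all $t\ge0$, where $\lambda_*$ is the bottom of the spectral support of its initial data. The order $t\log t$ in the exponent is attained. If the elastic operator has an eigenvalue, an $L^1$-dense set of smooth decreasing kernels admits a solution with $\log E(t)\sim-\theta\,t\log t$. This disproves the conjecture of Antonietti, Liverani and Pata that no trajectory is superstable, that is, decays faster than every exponential. We describe all superstable trajectories without prehistory. They lie in a single eigenspace and correspond to a Picard exceptional value of a function built from the kernel. The conjecture is true for kernels that are $O(e^{-Ct\log t})$ for every $C$, even with exponentially growing histories, and this threshold is sharp. The results apply to gradient-memory waves, plates and oscillators.
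\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

A viscoelastic solid dissipates energy through its memory of past deformations. The standard linear model is
\begin{equation}
 \ddot u(t)+Au(t)-\int_0^\infty m(s)Au(t-s)\,ds=0,\qquad t>0,
 \label{eq:main}
\end{equation}
where $A$ is a strictly positive selfadjoint operator and the kernel $m$ is nonincreasing, with mass less than one. In the formulation of Dafermos \cite{Dafermos}, the past is part of the state and carries part of the energy $E(t)$. When the kernel fades slowly, this stored energy limits the decay. When the kernel fades very fast, that obstruction disappears. One is then led to a basic question: \emph{how fast can a nonzero motion lose its energy, if both the material and the initial state may be chosen freely?}

Upper bounds for the energy have been studied at length; see, for instance, Alabau-Boussouira, Cannarsa and Sforza \cite{ACS}, Guesmia \cite{Guesmia}, and Conti and Pata \cite{ContiPata}. Lower bounds for individual trajectories usually come from the kernel. Fabrizio and Polidoro \cite{FabrizioPolidoro} showed that the kernel must decay exponentially if the solutions do. Proposition~1.1 of \cite{ContiPata} gives $E(t)\ge c\,m(t)$ for each nonzero solution without prehistory. Conti, Dell'Oro and Pata \cite{CDP} compared the decay of the semigroup with that of the kernel and described the spectrum of the generator. Recently Bomisso \cite{Bomisso} proved a two-sided transfer principle for a class of kernels with at most polynomial decay. It identifies the decay from weighted history spaces with the decay of the weighted right translation. For fast kernels, a lower bound of the size of the kernel says little, and for compactly supported kernels it is void.

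Antonietti, Liverani and Pata \cite{ALP} addressed this regime for the equation without prehistory. On the basis of numerical simulations, they put forward the following statement, which we call the conjecture.
\begin{quote}
\emph{However fast the kernel decays, no nonzero solution has an energy that decays faster than every exponential.}
\end{quote}
A trajectory that violates it is called \emph{superstable}. The conjecture is consistent with the theory of equations with finite delay. By a theorem of Henry \cite{Henry}, a solution of a linear autonomous retarded equation in finite dimension that decays faster than every exponential vanishes after a finite time.

We show that the conjecture is false, and we prove the statement that replaces it. Theorem~\ref{thm:lower} gives, for every kernel and every nonzero solution without prehistory,
\begin{equation*}
 E(t)\ge c\,(1+t)^{-4\sqrt{\lambda_*}\,t},\quad\text{for all }t\ge0 .
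\end{equation*}
Here $\lambda_*$ is the bottom of the spectral support of the initial data. The exponent does not depend on the kernel, which may be singular at the origin and may have jumps and flat zones. Theorem~\ref{thm:construction} shows that this order is attained. If $A$ has an eigenvalue, every kernel is an $L^1$-limit of smooth positive kernels that satisfy the classical condition $m'+\eta m\le0$ and admit a solution with
\begin{equation*}
 \lim_{t\to\infty}\frac{\log E(t)}{t\log t}=\lim_{t\to\infty}\frac{\log m(t)}{t\log t}=-\theta\in(-\infty,0).
\end{equation*}
In particular, the viscoelastic wave equation has superstable trajectories on every bounded domain, for suitable kernels.

Two further results locate the exceptions. Theorem~\ref{thm:classification} describes all superstable trajectories without prehistory. They lie in one eigenspace of $A$, and the reciprocal of the eigenvalue is a Picard exceptional value of $(\hat m(z)-1)/z^2$. Consequently the conjecture holds for all kernels if and only if $A$ has no eigenvalue. Theorem~\ref{thm:history} allows histories of exponential growth. It excludes superstable trajectories whenever $m(t)=O(e^{-Ct\log t})$ for every $C$, which covers Gaussian and compactly supported kernels. For operators with a basis of eigenvectors it also gives a necessary and sufficient condition for their existence. Thus superstability requires a kernel that is faster than every exponential, but not too fast.

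The methods differ from the multiplier techniques used for upper bounds. For the lower bound, we cut the kernel off at the observation time. A very small energy at that time makes the truncated characteristic function almost free of zeros in a large half-plane, and a trace formula rules this out. The idea of forcing zeros by a trace formula comes from scattering theory; see Sj\"ostrand and Zworski \cite{SZ}. For the counterexample, we prescribe the logarithmic derivative of the characteristic function and solve for the kernel. The kernel then obeys a delay equation which perturbs that of the Dickman function \cite{deBruijn}. The coefficients of this equation change sign, and the main difficulty is to prove that the kernel is positive and decreasing.

The scale $t\log t$ is known in harmonic analysis. Ostrovskii \cite{Ostrovskii} extended the Titchmarsh convolution theorem to measures with tails $O(e^{-C|t|\log|t|})$ for every $C$, and showed that this condition is best possible; see also \cite{GOU}. Theorem~\ref{thm:history}(i) is a result of the same type, and its proof follows the factorization method of that theory. Those results give neither a bound at every time nor an example with a monotone kernel.

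Section~\ref{sec:framework} sets up the problem and proves the four theorems. Section~\ref{sec:applications} applies them to oscillators, waves and plates, and compares them with the transfer principle. Section~\ref{sec:conclusion} summarizes the results and their limits.

\section{Abstract framework and the fastest decay of the energy}
\label{sec:framework}

\subsection{Kernels, histories and scalar modes}

Let $H$ be a separable complex Hilbert space and let $A$ be selfadjoint on $H$, with spectrum in $(0,\infty)$. We put $V=D(A^{1/2})$ and $\|u\|_V=\|A^{1/2}u\|_H$. A kernel $m:(0,\infty)\to[0,\infty)$ is \emph{admissible} if it is nonincreasing and
\[
 0<\kappa_0:=\int_0^\infty m(s)\,ds<1 .
\]
All kernels below are admissible. Equation \eqref{eq:main} is supplemented with the data
\[
 u(0)=u_0\in V,\qquad \dot u(0)=v_0\in H\quad\text{and}\quad u(-r)=\xi(r)\quad\text{for }r>0,
\]
where $\int_0^\infty m(r)\|\xi(r)\|_V^2\,dr<\infty$. Up to sign, $\xi$ is the centered history of \cite{Bomisso}. The energy is defined by
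\[
 E(t)=\frac12\Bigl[\|\dot u(t)\|_H^2+(1-\kappa_0)\|u(t)\|_V^2+\int_0^\infty m(s)\|u(t)-u(t-s)\|_V^2\,ds\Bigr].
\]
For $\xi=0$, equation \eqref{eq:main} and the quantity $2E$ are those of \cite{ALP}. With constants depending only on $\kappa_0$,
\begin{equation}
 E(t)\asymp\|\dot u(t)\|_H^2+\|u(t)\|_V^2+\int_0^\infty m(s)\|u(t-s)\|_V^2\,ds .
 \label{eq:equivalence}
\end{equation}

\begin{definition}
A kernel is \emph{superexponential} if $m(t)=O(e^{-Ct})$ as $t\to\infty$, for every $C$. A trajectory is \emph{superstable} if $E(0)>0$ and $E(t)=O(e^{-Ct})$ for every $C$. A history is \emph{exponentially bounded} if $\int_0^\infty e^{-2x_0r}\|\xi(r)\|_V^2\,dr<\infty$ for some $x_0\ge0$.
\end{definition}

By the spectral theorem we may assume that $H=L^2(\Omega,\sigma)$ and that $A$ is the multiplication by a function $\lambda(\omega)$. Then \eqref{eq:main} splits into the scalar equations
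\begin{equation}
 \ddot\varphi(t)+\lambda\varphi(t)-\lambda\int_0^\infty m(s)\varphi(t-s)\,ds=0,\qquad\varphi(0)=\varphi_0,\quad\dot\varphi(0)=\varphi_1,
 \label{eq:scalar}
\end{equation}
with $\lambda=\lambda(\omega)$ and with the values of the data at $\omega$. Each has a unique solution of class $C^2$ on $\R_+=[0,\infty)$. We write $\cE$, or $\cE_\omega$, for its energy, so that
\begin{equation}
 E(t)=\int_\Omega\cE_\omega(t)\,d\sigma(\omega).
 \label{eq:fibres}
\end{equation}
The energies are continuous and nonincreasing; compare \cite{Dafermos,ChepyzhovPata}. Indeed, put $\zeta^t(s)=\varphi(t)-\varphi(t-s)$. In $L^2(m\,ds)$, the function $\zeta^{t+h}$ is the right translate of $\zeta^t$ plus $h\dot\varphi(t)+o(h)$. Right translations are contractions because $m$ is nonincreasing. Together with \eqref{eq:scalar}, this shows that the upper right derivative of $\cE$ is nonpositive.

Functions on $\R_+$ are extended by zero, $*$ denotes convolution, and $\hat g(z)=\int_\R e^{-zt}g(t)\,dt$. For $\psi\in C_c^\infty(\R)$ we put $\psi^\vee(z)=\int e^{zt}\psi(t)\,dt$. If $e^{-ct}g$ is integrable, Parseval's formula reads
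\begin{equation}
 \int g\psi\,dt=\frac1{2\pi i}\int_{\Real z=c}\hat g(z)\psi^\vee(z)\,dz .
 \label{eq:parseval}
\end{equation}
The \emph{characteristic function} is defined by
\[
 D(z)=D_\lambda(z)=z^2+\lambda-\lambda\hat m(z).
\]
For zero history, $D\hat\varphi=P$ in $\Real z>0$, where $P(z)=\varphi_0z+\varphi_1$. If $m$ is superexponential, then $D$ is entire and $D(z)=z^2+O(1)$ in every half-plane $\Real z\ge-x$. Such a half-plane then contains only finitely many zeros. Zeros are always counted with multiplicity. The letters $c$ and $C$ denote positive constants whose values may change.

\begin{lemma}[Elementary properties]
\label{lem:elementary}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $E(0)>0$, there is $r_0\ge0$ such that $E(t)\ge c\,m(t+r_0)$ for $t\ge1$. One may take $r_0=0$ if $\xi=0$. In particular, a superstable trajectory requires a superexponential kernel.
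\item The function $D$ has no zero in $\Real z>0$. If $m\in C^1(\R_+)$, it has no zero in $\Real z\ge0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) is the argument of \cite[Proposition~1.1]{ContiPata}. Choose $r_0$ such that $u$ does not vanish almost everywhere on $(-r_0,1)$. Then use \eqref{eq:equivalence} and $m(t-s)\ge m(t+r_0)$ for $s\in(-r_0,1)$.

For (ii), note that $D(x)\ge\lambda(1-\kappa_0)$ for $x\ge0$. For $x\ge0$ and $y>0$,
\[
 \Imag D(x+iy)=2xy+\lambda\int_0^\infty m(s)e^{-xs}\sin(ys)\,ds .
\]
The integral is nonnegative because $m(s)e^{-xs}$ is nonincreasing. If $x=0$ and $m\in C^1(\R_+)$, it equals $y^{-1}\int_0^\infty(1-\cos ys)[-m'(s)]\,ds>0$. The case $y<0$ follows by conjugation.
\end{proof}

\subsection{A trace formula and the universal lower bound}

Let $K$ be the solution on $\R_+$ of
\begin{equation}
 \ddot K+\lambda K-\lambda\,m*K=\lambda\,t\,m(t),\qquad K(0)=2,\quad\dot K(0)=0 .
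 \label{eq:K}
\end{equation}
Since $t\,m(t)\le\kappa_0$, the function $K$ is of class $C^1$ and grows at most exponentially. Its restriction to $[0,S]$ depends only on the restriction of $m$ to $(0,S]$. Taking transforms gives
\begin{equation}
 \hat K=D'/D,\quad\text{for large }\Real z .
 \label{eq:logder}
\end{equation}

\begin{lemma}[Short-time bound]
\label{lem:short}
We have $K(t)>1$ for $0\le t<t_\lambda:=\pi/(3\sqrt\lambda)$.
\end{lemma}
\begin{proof}
Variation of constants gives
\[
 K(t)=2\cos(\sqrt\lambda\,t)+\sqrt\lambda\int_0^t\sin\bigl(\sqrt\lambda(t-s)\bigr)\bigl[(m*K)(s)+s\,m(s)\bigr]\,ds .
\]
For $t\le t_\lambda$, the integral is nonnegative as long as $K\ge0$ on $[0,t]$. Hence $K$ has no first zero in $[0,t_\lambda]$, and $K(t)\ge2\cos(\sqrt\lambda\,t)$ on this interval.
\end{proof}

\begin{lemma}[Trace formula]
\label{lem:trace}
Let $m$ vanish on $(S,\infty)$, with $S\ge1$, and let $z_j$ be the zeros of $D$. Then
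\begin{equation}
 \sum_{|z_j|\ge1}|z_j|^{-2}\le CS\quad\text{and}\quad\int K\psi\,dt=\sum_j\psi^\vee(z_j),\quad\text{for all }\psi\in C_c^\infty(0,\infty).
 \label{eq:trace}
\end{equation}
The constant depends only on $\lambda$ and on a positive lower bound for $1-\kappa_0$.
\end{lemma}
\begin{proof}
We have $|D(z)|\le(2+2\lambda)e^{S|z|}$ and $D(0)=\lambda(1-\kappa_0)$. By Jensen's formula, $D$ has at most $CSr$ zeros in $|z|\le r$, for $r\ge1$. This gives the first assertion. By Hadamard's factorization theorem and \eqref{eq:logder},
\[
 \widehat{tK}(z)=-(D'/D)'(z)=\sum_j(z-z_j)^{-2}.
\]
The $j$th term is the transform of $te^{z_jt}$ on $\R_+$. Since $\Real z_j\le0$, on a line $\Real z=c\ge1$ we have $|z-z_j|^{-1}\le(1+|z|)/|z_j|$. The transform of a test function decays rapidly on this line. We may therefore apply \eqref{eq:parseval} to $tK$ and $\psi/t$ and integrate term by term.
\end{proof}

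\begin{lemma}[Truncation at the observation time]
\label{lem:truncation}
Let $\varphi$ solve \eqref{eq:scalar} with zero history. For $S\ge1$, put $m_S=m\mathbf 1_{(0,S]}$ and $\varphi_S=\varphi\mathbf 1_{[0,S]}$, and let $D^S$ be the characteristic function of $m_S$. Then
\begin{equation}
 D^S\hat\varphi_S=P-\Theta_S,
 \label{eq:truncation}
\end{equation}
where $\Theta_S$ is entire. With $C$ independent of $S$ and $X$,
\begin{equation}
 |\Theta_S(z)|\le C\,\cE(S)^{1/2}\bigl(e^{2XS}+|z|e^{XS}\bigr),\quad\text{for all }X\ge1\text{ and }\Real z\ge-X .
 \label{eq:theta}
\end{equation}
\end{lemma}
\begin{proof}
Multiply \eqref{eq:scalar} by $e^{-zt}$ and integrate on $[0,S]$. This gives \eqref{eq:truncation} with
\[
 \Theta_S(z)=e^{-zS}\bigl(\dot\varphi(S)+z\varphi(S)\bigr)+\lambda\int_S^{2S}e^{-zt}(m_S*\varphi_S)(t)\,dt .
\]
For $t\ge S$, monotonicity of $m$, the Cauchy--Schwarz inequality and \eqref{eq:equivalence} give
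\[
 |(m_S*\varphi_S)(t)|\le\int_0^Sm(S-s)|\varphi(s)|\,ds\le C\,\cE(S)^{1/2}.
\]
The same bound holds for $|\varphi(S)|$ and $|\dot\varphi(S)|$, and \eqref{eq:theta} follows.
\end{proof}

\begin{proposition}[Lower bound for one mode]
\label{prop:scalar}
Let $\varphi$ solve \eqref{eq:scalar} with zero history and $P\ne0$. Then
\[
 \liminf_{t\to\infty}\frac{\log\cE(t)}{t\log t}\ge-\frac{12}{\pi}\sqrt\lambda .
\]
\end{proposition}
\begin{proof}
Fix $0<\tau<\tau_1<t_\lambda$ and $\psi\in C_c^\infty(\tau_1,t_\lambda)$ with $\psi\ge0$ and $\int\psi=1$. By Lemma~\ref{lem:short}, $\int K\psi>1$. For large $S$ put $X=\tau^{-1}\log S$. We claim that
\begin{equation}
 \liminf_{S\to\infty}\cE(S)^{1/2}e^{2XS}>0 .
 \label{eq:claim}
\end{equation}
Suppose that this quantity tends to zero along a sequence $S\to\infty$. Every zero of $D^S$ in $\Real z\ge-X$ lies in the set
\[
 \Pi_S=\{z:\Real z\ge-X,\ |z|^2\le2\lambda e^{XS}\}.
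\]
These sets exhaust the plane, and $\sup_{\Pi_S}|\Theta_S|\to0$ by \eqref{eq:theta}. If $P$ is constant, then $P-\Theta_S$ has no zero in $\Pi_S$ for large $S$. Otherwise all its zeros in $\Pi_S$ lie within distance one of the zero of $P$, and by Rouch\'e's theorem there is exactly one. By \eqref{eq:truncation}, $D^S$ has at most one zero in $\Real z\ge-X$.

We now apply Lemma~\ref{lem:trace} to $m_S$. For $S\ge t_\lambda$, the left-hand side of the trace formula is the fixed number $\int K\psi$. The exceptional zero, if present, has nonpositive real part and contributes at most $1$ in modulus. For the other zeros, two integrations by parts give $|\psi^\vee(z_j)|\le\|\psi''\|_{L^1}e^{-X\tau_1}|z_j|^{-2}$. Hence
\[
 1<\int K\psi\,dt\le1+CSe^{-X\tau_1}=1+CS^{1-\tau_1/\tau}.
\]
This is impossible for large $S$, which proves \eqref{eq:claim}. Thus $\cE(S)\ge c\exp(-4\tau^{-1}S\log S)$ for large $S$. Letting $\tau\uparrow t_\lambda$ completes the proof.
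\end{proof}

For $(u_0,v_0)\ne0$, let $\lambda_*$ be the infimum of those $\Lambda$ for which the spectral projection $\mathbf 1_{(0,\Lambda]}(A)$ does not annihilate both $u_0$ and $v_0$.

\begin{theorem}[Universal lower bound]
\label{thm:lower}
Let $m$ be admissible, $\xi=0$ and $(u_0,v_0)\ne0$. There is $c>0$ such that
\[
 E(t)\ge c\,(1+t)^{-4\sqrt{\lambda_*}\,t},\quad\text{for all }t\ge0 .
\]
\end{theorem}
\begin{proof}
Since $12/\pi<4$, there is $\Lambda>\lambda_*$ with $(12/\pi)\sqrt\Lambda<4\sqrt{\lambda_*}$. The set of $\omega$ with nonzero data and $\lambda(\omega)\le\Lambda$ has positive measure. On this set, Proposition~\ref{prop:scalar} and the monotonicity of $\cE_\omega$ give
\[
 c(\omega):=\inf_{t\ge0}\cE_\omega(t)(1+t)^{4\sqrt{\lambda_*}\,t}>0 .
\]
The infimum may be taken over rational $t$, so it is measurable in $\omega$. We conclude by \eqref{eq:fibres}.
\end{proof}

\subsection{Characterization of superstable trajectories}

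By Lemma~\ref{lem:elementary}, only superexponential kernels have to be considered.

\begin{theorem}[Superstable trajectories without prehistory]
\label{thm:classification}
Let $m$ be superexponential and $\xi=0$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item There is at most one $\lambda>0$ for which $D_\lambda$ has finitely many zeros.
\item A superstable trajectory exists if and only if $A$ has an eigenvalue $\lambda$ for which $D_\lambda$ has exactly one zero. This zero is a negative number $-a$. The superstable trajectories are then exactly those with $0\ne u_0\in\ker(A-\lambda)$ and $v_0=au_0$.
\item Every other nonzero solution satisfies $E(t)\ge ce^{-Ct}$ for all $t\ge0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The entire function $\hat m$ is nonzero and tends to zero along the positive axis, so it is not a polynomial. Hence $(\hat m(z)-1)/z^2$ has an essential singularity at infinity. The zeros of $D_\lambda$ are the points where this function equals $1/\lambda$. Picard's great theorem gives (i).

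Consider a scalar solution with $P\ne0$. Suppose first that $P/D$ has a pole $z_*$, of order $p$. Let $\Gamma$ be a circle centered at $z_*$ that neither meets nor encloses any other zero of $D$. Then $\oint_\Gamma(z-z_*)^{p-1}P/D\,dz\ne0$. On $\Gamma$ we have $D^S\to D$ uniformly. Since $\hat\varphi_S$ is entire, \eqref{eq:truncation} gives
\[
 \oint_\Gamma(z-z_*)^{p-1}\,\frac{P-\Theta_S}{D^S}\,dz=0,\quad\text{for large }S .
\]
Therefore $\max_\Gamma|\Theta_S|\ge c$ for large $S$. By \eqref{eq:theta} with a fixed $X$, and by monotonicity, $\cE(t)\ge ce^{-4Xt}$ for all $t\ge0$.

Suppose next that $P/D$ is entire. We have $D(0)>0$, and $D(-x)\to-\infty$ as $x\to\infty$ because $\hat m(-x)\ge ce^{cx}$. Thus $D$ has a zero $-a<0$. It is the only zero, and $P=\varphi_0(z+a)$. In every half-plane $\Real z\ge-x$,
\[
 \hat\varphi(z)=\frac{P(z)}{D(z)}=\frac{\varphi_0}{z+x+1}+\frac{\gamma_x}{(z+x+1)^2}+O\bigl((1+|z|)^{-3}\bigr)
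\]
for some constant $\gamma_x$. Inversion along the line $\Real z=-x$ gives $|\varphi(t)|+|\dot\varphi(t)|\le C_xe^{-xt}$. Since $\hat m(-2x)<\infty$, \eqref{eq:equivalence} gives $\cE(t)=O(e^{-2xt})$. As $x$ is arbitrary, $\varphi$ is superstable.

We return to \eqref{eq:main}. If, for some integer $n$, the set of $\omega$ with $\cE_\omega(t)\ge e^{-nt}/n$ for all $t$ has positive measure, then $E(t)\ge ce^{-nt}$. Otherwise almost every mode with nonzero data is of the second kind. By (i), all these modes have the same $\lambda$ and the same $a$. Hence $u_0\in\ker(A-\lambda)$ and $v_0=au_0$. Conversely, such data give $u(t)=\varphi(t)u_0$ with $\varphi$ superstable. This proves (ii) and (iii).
\end{proof}

\subsection{Construction of superstable trajectories}

We need a decreasing kernel whose characteristic function has a single zero $-a$. By \eqref{eq:logder}, this happens if $K(t)-e^{-at}$ has compact support. We shall prescribe $K$ with this property and recover the kernel from it. The next two lemmas concern the resulting delay equation.

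\begin{lemma}[A delay inequality]
\label{lem:delay}
Let $g$ be continuous on a half-line $[t_0,\infty)$, and assume that $t|g(t)|\le M\int_0^\ell|g(t-s)|\,ds$ for large $t$. Then
\begin{equation}
 \limsup_{t\to\infty}\frac{\log|g(t)|}{t\log t}\le-\frac1\ell .
 \label{eq:class}
\end{equation}
The continuous functions on $\R_+$ that satisfy \eqref{eq:class} are closed under sums, products and convolutions.
\end{lemma}
\begin{proof}
Let $g_n$ be the maximum of $|g|$ on $[n\ell,(n+1)\ell]$. For large $n$ we have $ng_n\le M\max\{g_{n-1},g_n\}$, hence $g_n\le Mg_{n-1}/n$. Thus $g_n\le CM^n/n!$, which gives \eqref{eq:class}. The assertion on convolutions follows from $s\log s+(t-s)\log(t-s)\ge t\log(t/2)$. The other two are clear.
\end{proof}

Fix a smooth nonincreasing function $\chi$ that equals $1$ on $(-\infty,0]$, is positive on $(0,1)$ and vanishes on $[1,\infty)$. We put $\chi_b(s)=\chi(s-b)$. In the next lemma the coefficient $q$ may be negative near the origin.

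\begin{lemma}[Positivity for a sign-changing delay equation]
\label{lem:positivity}
Given $s_0,L,M,c_0>0$, the following holds for all sufficiently large $b$. Let $q$ be continuous on $\R_+$, with
\[
 |q|\le M\quad\text{on }[0,s_0]\quad\text{and}\quad\tfrac12\chi_b\le q\le\tfrac32\chi_b\quad\text{on }[s_0,\infty).
\]
Let $f$ be real, zero on $(-\infty,L)$, continuous on $[L,\infty)$ and equal to $c_0$ on $[L,b]$. Put
\[
 J(t)=\int_{s_0}^\infty\chi_b(s)f(t-s)\,ds,
\]
and assume that
\begin{equation}
 |tf(t)-(q*f)(t)|\le M\mathbf 1_{[b,b+L+1]}(t)+\frac Mb|J(t)|,\quad\text{for all }t\ge b .
 \label{eq:pos-hyp}
\end{equation}
Then $f>0$ on $[L,\infty)$, and for all $t\ge b$,
\begin{gather}
 \tfrac14J(t)<tf(t)<2J(t),\label{eq:cone}\\
 \max_{[t-s_0,t]}f\le\frac{68}b\,J(t).\label{eq:recent}
\end{gather}
\end{lemma}
\begin{proof}
Let $b>4(s_0+L+1)$. On $[b/2,b]$ we have $J(t)=c_0(t-s_0-L)$, so \eqref{eq:cone} holds there. Let $t\ge b$, and assume that \eqref{eq:cone} holds on $[b/2,t)$. Then $f>0$ on $[L,t)$ and $J(t)>0$, and the nonstrict form of \eqref{eq:cone} holds at $t$. We show that \eqref{eq:recent} and the strict inequalities \eqref{eq:cone} hold at $t$. The lemma then follows by continuity.

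\emph{The values just outside the window.} Put
\[
 Z=\int_{t-b-s_0-1}^{t-b}f(r)\,dr .
\]
For $\rho\in[t-b/2,t-b/4]$, the interval $[\rho-b,\rho-s_0]$ contains the range of this integral. Hence $Z\le J(\rho)\le4tf(\rho)$. Averaging in $\rho$ gives
\[
 Z\le\frac{16t}b\int_{t-b/2}^{t-b/4}f(\rho)\,d\rho\le\frac{16t}b\,J(t).
\]

\emph{The most recent values.} For $\tau\in[t-s_0,t]$ we have $\tau\ge t/2$ and
\[
 J(\tau)\le\int_{t-b-s_0-1}^{t-s_0}f(r)\,dr\le Z+J(t)\le\frac{17t}b\,J(t).
\]
Since $f(\tau)\le2J(\tau)/\tau$, this proves \eqref{eq:recent}.

\emph{Closing the estimate.} If $t\le b+L+1$, then $J(t)\ge\int_{L+1}^{b-s_0}f\ge c_0b/2$. Thus \eqref{eq:pos-hyp} and \eqref{eq:recent} give, in all cases,
\[
 \Bigl|tf(t)-\int_{s_0}^\infty q(s)f(t-s)\,ds\Bigr|\le\frac Mb\Bigl(\frac2{c_0}+1+68s_0\Bigr)J(t).
\]
For large $b$, independently of $t$, the right-hand side is less than $J(t)/4$. The integral lies between $J(t)/2$ and $3J(t)/2$. This proves \eqref{eq:cone}.
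\end{proof}

\begin{theorem}[Existence and density of superstable trajectories]
\label{thm:construction}
Let $\lambda$ be an eigenvalue of $A$. Every $L^1$-neighborhood of every admissible kernel contains an admissible kernel $m$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item $m\in C^\infty(\R_+)$, $m>0$ and $m'+\eta m\le0$ for some $\eta>0$.
\item There are $a,\theta>0$ such that, for $0\ne u_0\in\ker(A-\lambda)$, $v_0=au_0$ and $\xi=0$,
\[
 \lim_{t\to\infty}\frac{\log E(t)}{t\log t}=\lim_{t\to\infty}\frac{\log m(t)}{t\log t}=-\theta .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
It suffices to treat \eqref{eq:scalar}. If $\varphi$ is a solution for the pair $(1,m)$, then $\varphi(\sqrt\lambda\,t)$ is a solution for the pair $(\lambda,\sqrt\lambda\,m(\sqrt\lambda\,\cdot))$. This scaling preserves admissibility and $L^1$-distances. We therefore take $\lambda=1$.

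\emph{Step 1. A kernel with one slow zero.} By truncation and mollification, the given neighborhood contains an admissible $m_0\in C^\infty(\R_+)$ that vanishes on some $[L,\infty)$. Put $D^0=z^2+1-\hat m_0$. By Lemma~\ref{lem:elementary}(ii), there is $\delta>0$ such that
\[
 |D^0(z)|\ge c(1+|z|)^2,\quad\text{for }\Real z\ge-2\delta .
\]
Let $m_1=m_0+\varepsilon e^{-\delta t}$ and $D^1=z^2+1-\hat m_1$. We fix $\varepsilon>0$ so small that $m_1$ is admissible, lies in the given neighborhood, and has the following property. The function
\[
 (z+\delta)D^1(z)=(z+\delta)D^0(z)-\varepsilon
\]
has exactly one zero in $\Real z\ge-2\delta$. This is possible by Rouch\'e's theorem. The function is negative at $-\delta$ and positive at $0$. Hence the zero is $-a$, with $0<a<\delta$. We put $\beta=\delta-a$.

It follows that
\[
 \frac{(D^1)'(z)}{D^1(z)}-\frac1{z+a}+\frac1{z+\delta}
\]
is holomorphic near the half-plane $\Real z\ge-2\delta$. Repeated integration by parts shows that $\hat m_0$ and its derivative have asymptotic expansions in powers of $1/z$, to all orders, in this half-plane. For each $n$, the displayed function is therefore a linear combination of $(z+3\delta)^{-1},\dots,(z+3\delta)^{-n}$, up to an error $O((1+|z|)^{-n-1})$. Let $K_1$ be the solution of \eqref{eq:K} for $m_1$. Inversion along $\Real z=-2\delta$ gives
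\begin{equation}
 k_1(t):=K_1(t)-e^{-at}=-e^{-\delta t}+R(t)\quad\text{with}\quad|R^{(j)}(t)|\le C_je^{-2\delta t},\quad j\ge0 .
 \label{eq:k1}
\end{equation}
Note that $k_1(0)=1$. Define
\[
 \nu_1(t)=\int_t^\infty e^{a(s-t)}m_1(s)\,ds\quad\text{and}\quad W_1(z)=z-a+\hat\nu_1(z).
\]
Then $\nu_1'+a\nu_1=-m_1$, and $\nu_1(0)=1+a^2$ because $D^1(-a)=0$. Hence $D^1=(z+a)W_1$, and \eqref{eq:logder} gives $W_1'=\hat k_1W_1$. Since $k_1(0)=1$, this identity is equivalent to
\begin{equation}
 t\nu_1+k_1*\nu_1=ak_1-k_1'\quad\text{on }\R_+ .
 \label{eq:nu1}
\end{equation}
Moreover $\nu_1(t)=(\varepsilon/\beta)e^{-\delta t}$ for $t\ge L$.

\emph{Step 2. Cutting off the logarithmic derivative.} For large $b$ put $k=\chi_bk_1$. Let $\nu$ be equal to $\nu_1$ on $[0,b/2]$, and let it solve
\begin{equation}
 t\nu+k*\nu=ak-k'
 \label{eq:nu}
\end{equation}
on $[b/2,\infty)$. There, \eqref{eq:nu} is a Volterra equation of the second kind with smooth real data. By uniqueness and \eqref{eq:nu1}, $\nu=\nu_1$ on $[0,b]$. Thus $\nu$ is smooth and satisfies \eqref{eq:nu} on $\R_+$. We define
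\[
 m=-(\nu'+a\nu).
\]
Then $m=m_1$ on $[0,b]$.

\emph{Step 3. The new kernel is positive and decreasing.} Put $f_0=e^{\delta t}\nu$ and $f_j=\beta f_{j-1}-f_{j-1}'$ for $j=1,2$. Then
\begin{equation}
 m=e^{-\delta t}f_1\quad\text{and}\quad-(m'+am)=e^{-\delta t}f_2 .
 \label{eq:m-f}
\end{equation}
On $[0,L]$ the functions $f_j$ do not depend on $b$. On $[L,b]$ we have $f_j=\varepsilon\beta^{j-1}$. Let
\[
 q(s)=-e^{\delta s}k(s)=\chi_b(s)\bigl(1-e^{\delta s}R(s)\bigr).
\]
By \eqref{eq:k1}, $q$ and each of its derivatives are bounded uniformly in $b$. There is also $s_0$, independent of $b$, such that $\frac12\chi_b\le q\le\frac32\chi_b$ on $[s_0,\infty)$. Multiply \eqref{eq:nu} by $e^{\delta t}$, apply $\beta-d/dt$ twice, and use $(q*f)'=q*f'+f(0)q$. We obtain
\begin{equation}
 tf_j=q*f_j+jf_{j-1}+g_j,\qquad j=0,1,2,
 \label{eq:fj}
\end{equation}
where the term $jf_{j-1}$ is absent for $j=0$, and
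\[
 g_0=q'-(a+\delta)q\quad\text{and}\quad g_j=\beta g_{j-1}-g_{j-1}'-f_{j-1}(0)\,q .
\]

We apply Lemma~\ref{lem:positivity} successively to $f=f_j\mathbf 1_{[L,\infty)}$, for $j=0,1,2$, and write $J_j$ for the corresponding function $J$. The terms $g_j$ and $q*(f_j\mathbf 1_{[0,L)})$ are bounded uniformly in $b$ and vanish for $t>b+L+1$. This verifies \eqref{eq:pos-hyp} for $j=0$. Let $j\ge1$, and assume the conclusions of the lemma for $j-1$. For $t\ge b$, integration by parts gives
\[
 J_j(t)=\beta J_{j-1}(t)-f_{j-1}(t-s_0)+\chi_b(t-L)f_{j-1}(L)-\int_{s_0}^{t-L}\chi_b'(s)f_{j-1}(t-s)\,ds .
\]
The last two terms give a nonnegative contribution. By \eqref{eq:recent}, $J_j\ge(\beta-68/b)J_{j-1}\ge\beta J_{j-1}/2$ for large $b$. Using \eqref{eq:recent} again,
\[
 0<jf_{j-1}(t)\le\frac{136}b\,J_{j-1}(t)\le\frac{272}{\beta b}\,J_j(t).
\]
Hence \eqref{eq:pos-hyp} holds for $j$, with $M$ independent of $b$. For large $b$, the three functions $f_0,f_1,f_2$ are therefore positive on $[L,\infty)$ and satisfy \eqref{eq:cone}.

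By \eqref{eq:m-f}, $m>0$ and $m'+am<0$ on $[L,\infty)$. On $[0,L]$ we have $m=m_1>0$ and $m_1'<0$. This proves (i). Moreover
\[
 \|m-m_1\|_{L^1}\le\frac{m(b)}a+\int_b^\infty m_1\,dt=\varepsilon e^{-\delta b}\Bigl(\frac1a+\frac1\delta\Bigr).
\]
We fix $b$ so large that $m$ is admissible and lies in the given neighborhood.

\emph{Step 4. The decay rate.} Put $\ell=b+1$. By \eqref{eq:cone} and Lemma~\ref{lem:delay}, both $\nu$ and $m$ satisfy \eqref{eq:class}. Let $W=z-a+\hat\nu$. As in Step~1, the identities $\nu(0)=1+a^2$ and \eqref{eq:nu} give
\[
 D=z^2+1-\hat m=(z+a)W\quad\text{and}\quad W'=\hat kW .
\]
Let $\varphi$ solve \eqref{eq:scalar} with zero history, $\varphi_0=1$ and $\varphi_1=a$. Then $\hat\varphi=1/W$ and $\hat\varphi'=-\hat k\hat\varphi$ in $\Real z>0$. In the time variable, these identities read
\[
 \dot\varphi=a\varphi-\nu*\varphi\quad\text{and}\quad t\varphi=k*\varphi .
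\]
The function $k$ is bounded and vanishes beyond $\ell$. By Lemma~\ref{lem:delay}, the functions $\varphi$, $\dot\varphi$ and $m*|\varphi|^2$ satisfy \eqref{eq:class}. By \eqref{eq:equivalence}, so does $\cE$.

For the reverse inequality, let $b<\ell'<\ell$. For $t\ge\ell+L$, \eqref{eq:cone} gives
\[
 f_1(t)\ge\frac ct\min_{[t-\ell,t-\ell']}f_1\quad\text{with}\quad c=\frac14\int_{\ell'}^\ell\chi_b(s)\,ds>0 .
\]
After at most $t/\ell'$ iterations we reach the interval $[L,\ell+L]$, where $f_1$ has a positive minimum. Hence $f_1(t)\ge c'(c/t)^{t/\ell'}$ for large $t$. Letting $\ell'\uparrow\ell$, we obtain $\liminf\log m(t)/(t\log t)\ge-1/\ell$. Since $\cE(t)\ge c\,m(t)$ by Lemma~\ref{lem:elementary}, both limits in (ii) exist and equal $-1/\ell$.
\end{proof}

\begin{remark}[Comparison with simulations]
The kernel $m$ agrees with $m_1$ on $[0,b]$, where $b$ may be arbitrarily large. The two equations without prehistory therefore have the same solutions up to time $b$. The kernel $m_1$ is not superexponential and has no superstable trajectory. Thus a simulation on a fixed time interval cannot tell the two cases apart.
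\end{remark}

\subsection{Exponentially bounded histories and the threshold for the kernel}

A prescribed past gives more freedom, since it can cancel infinitely many zeros of $D$. We first prove a factorization lemma. We write $w=x+iy$. The standard facts on bounded holomorphic functions and Blaschke products used below can be found in \cite{Koosis}.

\begin{lemma}[Factorization]
\label{lem:factorization}
Let $F$ be holomorphic near the half-plane $x\ge0$, with no zero on $x=0$. Assume the following conditions.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item $F(x+iy)\to1$ as $|y|\to\infty$, uniformly for $x$ in bounded subsets of $\R_+$.
\item $\log|F(x+iy)|\le C_\varepsilon e^{\varepsilon x}$ for $x\ge0$ and every $\varepsilon>0$.
\item The zeros $w_j=x_j+iy_j$ with $x_j>0$ satisfy $\sum_jx_j/(1+|w_j|^2)<\infty$.
\end{enumerate}
Let $B$ be the Blaschke product of these zeros. Then there is $\tau\in\R$ such that $|F(w)|\asymp|B(w)|e^{\tau x}$ for $x\ge0$.
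\end{lemma}
\begin{proof}
By (a), there is $d>0$ such that $|F|\ge c$ on the strip $0\le x\le d$. Let $U$ be the Poisson integral of the bounded continuous function $\log|F(iy)|$. Put
\[
 G(w)=-\log|B(w)|=\sum_j\log\Bigl|\frac{w+\overline{w_j}}{w-w_j}\Bigr|\ge0\quad\text{and}\quad h=\log|F|+G-U .
\]
The function $h$ is harmonic for $x>0$, continuous for $x\ge0$ and zero for $x=0$. It suffices to prove that $h=\tau x$. The Poisson formula gives
\begin{equation}
 \frac1\pi\int_\R\frac{G(x+iy)}{1+y^2}\,dy=\frac12\sum_j\log\frac{(1+x+x_j)^2+y_j^2}{(1+|x-x_j|)^2+y_j^2}\le2(1+x)^3\sum_j\frac{x_j}{1+|w_j|^2}.
 \label{eq:green}
\end{equation}
Here we used that the numerator exceeds the denominator by at most $4x_j(1+x)$, and that $(1+x)(1+|x-x_j|)\ge1+x_j$.

The positive part of $h$, extended by zero to $x<0$, is subharmonic in the plane. The mean value inequality on unit discs, (b) and \eqref{eq:green} give
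\[
 h(x+iy)\le C_\varepsilon e^{\varepsilon x}(1+y^2),\quad\text{for }x\ge0\text{ and every }\varepsilon>0 .
\]
For $0\le x\le d$ we also have $h\ge-C$. For $x>d$, let $N\ge0$ be an upper bound for $h$ on the disc of center $x+iy$ and radius $x$. Harnack's inequality for $N-h$ gives
\[
 N-h(x+iy)\le\frac{2x}d\bigl(N-h(d+iy)\bigr)\le\frac{2x}d(N+C).
\]
Consequently the odd reflection of $h$ is harmonic in the plane and satisfies $|h|\le C_\varepsilon e^{\varepsilon|x|}(1+y^2)$ for every $\varepsilon>0$. By interior estimates, the entire function $h_x-ih_y$ obeys the same bounds. By the Paley--Wiener--Schwartz theorem, it is the transform of a distribution supported at the origin. Hence $h$ is a polynomial.

Fix $x>0$. By (a), the polynomial $y\mapsto h(x+iy)$ is bounded below. By (b) and \eqref{eq:green}, its positive part is integrable with respect to $dy/(1+y^2)$. It is therefore constant. Since $h$ is harmonic and vanishes for $x=0$, we obtain $h=\tau x$.
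\end{proof}

\begin{theorem}[Superstability with a prescribed past]
\label{thm:history}
Consider trajectories with $E(0)>0$ and an exponentially bounded history.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item If $m(t)=O(e^{-Ct\log t})$ for every $C$, none of them is superstable.
\item For every admissible kernel, each of them satisfies
\[
 \limsup_{t\to\infty}\frac{\log E(t)}{t\log t}>-\infty .
\]
\item Assume that $H$ has an orthonormal basis of eigenvectors of $A$. Then one of them is superstable if and only if $m$ is superexponential and everywhere positive and, for some eigenvalue $\lambda$, the zeros of $D_\lambda$ satisfy
\begin{equation}
 \sum_j\frac{|\Real z_j|}{1+|z_j|^2}<\infty .
 \label{eq:blaschke}
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
\emph{Necessity of \eqref{eq:blaschke}.} Let a trajectory be superstable. Then $m$ is superexponential. By \eqref{eq:fibres}, Fubini's theorem and the monotonicity of $\cE_\omega$, some scalar mode $\varphi$ is superstable and has an exponentially bounded history, with the same $x_0$. Under the hypothesis of (iii), its parameter $\lambda$ is an eigenvalue. Write $\varphi=\varphi_++\varphi_-$ for its parts on $t\ge0$ and $t<0$. The transform $\hat\varphi_+$ is entire, and $\hat\varphi_-$ is holomorphic for $\Real z<-x_0$. Equation \eqref{eq:scalar} gives
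\[
 D(z)\hat\varphi_+(z)=P(z)+\lambda\int_0^\infty e^{-zt}(m*\varphi_-)(t)\,dt,\quad\text{for all }z\in\C .
\]
Adding $D\hat\varphi_-$, we find for $\Real z<-x_0$ that
\[
 D(z)\hat\varphi(z)=P(z)+(z^2+\lambda)\hat\varphi_-(z)-\lambda\int_{-\infty}^0e^{-zt}(m*\varphi_-)(t)\,dt .
\]
Choose $x_1>x_0$ such that $D$ has no zero on the line $\Real z=-x_1$. The functions $e^{x_1t}\varphi_-$ and $e^{x_1t}m$ are integrable. Hence the right-hand side is $O((1+|z|)^2)$ for $\Real z\le-x_1$. Put
\[
 z=-x_1-w\quad\text{and}\quad F(w)=\frac{D(-x_1-w)}{(1+w)^2}.
\]
Then $F(w)\hat\varphi(-x_1-w)$ is bounded and holomorphic for $\Real w>0$. It is not identically zero, and it vanishes at the zeros of $F$. These zeros therefore satisfy the Blaschke condition, and their Blaschke product $B$ satisfies
\begin{equation}
 |F(w)\hat\varphi(-x_1-w)|\le C|B(w)| .
 \label{eq:divide}
\end{equation}
Each half-plane $\Real z\ge-x$ contains only finitely many zeros of $D$. Hence this Blaschke condition is equivalent to \eqref{eq:blaschke}.

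\emph{Proof of (i).} Suppose in addition that $m(t)=O(e^{-Ct\log t})$ for every $C$. Since $\sup_{t>0}(xt-Ct\log t)=Ce^{x/C-1}$, we have $\log\hat m(-x)\le C_\varepsilon e^{\varepsilon x}$ for $x\ge0$ and every $\varepsilon>0$. Thus Lemma~\ref{lem:factorization} applies to $F$, and $|F|\asymp|B|e^{\tau x}$.

The upper bound gives $\hat m(-x)\le C(1+x)^2(1+e^{\tau x})$ for large $x$. Since $\hat m(-x)\ge e^{sx}\int_s^\infty m$ for every $s>0$, it follows that $\tau>0$ and that $m$ vanishes on $(\tau,\infty)$. The lower bound and \eqref{eq:divide} give $|\hat\varphi(z)|\le Ce^{\tau\Real z}$ for $\Real z<-x_1$. Apply \eqref{eq:parseval} with $\psi\in C_c^\infty(-\tau,\infty)$, and let the line of integration tend to $-\infty$. We obtain $\varphi=0$ almost everywhere on $(-\tau,\infty)$. Hence $\cE(0)=0$, which is a contradiction.

\emph{Proof of (ii).} Suppose that $\log E(t)/(t\log t)\to-\infty$. The trajectory is then superstable. By Lemma~\ref{lem:elementary}(i), the kernel satisfies the hypothesis of (i), which is impossible.

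\emph{Proof of (iii).} We have proved the necessity of \eqref{eq:blaschke}. By (i), $m$ cannot have compact support, so it is everywhere positive. Conversely, assume the stated conditions. Choose $x_1>0$ and define $w$ and $B$ as above. The function $B(w)(1+w)^{-2}/D(z)$ is holomorphic for $\Real z<-x_1$, and it is $O(|z|^{-4})$ at infinity in each vertical strip of this half-plane. Hence
\[
 \varphi(t)=\frac1{2\pi i}\int_{\Real z=-x}\frac{e^{zt}B(w)}{(1+w)^2D(z)}\,dz,\qquad t\in\R,
\]
does not depend on $x>x_1$. It is a nonzero $C^2$ function, and $|\varphi(t)|+|\dot\varphi(t)|\le C_xe^{-xt}$ on $\R$ for every $x>x_1$. Moreover
\[
 \ddot\varphi+\lambda\varphi-\lambda\,m*\varphi=\frac1{2\pi i}\int_{\Real z=-x}\frac{e^{zt}B(w)}{(1+w)^2}\,dz .
\]
Letting $x\to\infty$ shows that the right-hand side vanishes for $t>0$. Thus $\varphi$ solves \eqref{eq:scalar} with an exponentially bounded history. By \eqref{eq:equivalence}, $\cE(t)\le C_xe^{-2xt}$ for every $x>x_1$. Finally $\cE(0)>0$, because $m>0$ and $\varphi\ne0$. Multiplying $\varphi$ by an eigenvector completes the proof.
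\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{Oscillators, gradient-memory waves and plates}

Lemma~\ref{lem:elementary} and Theorems~\ref{thm:classification} and~\ref{thm:construction} decide the conjecture for each operator.

\begin{corollary}[The conjecture for a given operator]
\label{cor:conjecture}
Equation \eqref{eq:main} without prehistory has no superstable trajectory, for every admissible kernel, if and only if $A$ has no eigenvalue.
\end{corollary}

\begin{example}[Oscillator]
Let $H=\C$ and $A=1$. For the kernels constructed in Theorem~\ref{thm:construction}, the characteristic function has the single zero $-a$. The solutions without prehistory form a plane. One line in this plane consists of the zero solution and of superstable trajectories. All other solutions satisfy $E(t)\ge ce^{-Ct}$.
\end{example}

\begin{example}[Gradient-memory waves and plates]
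\label{ex:wave}
Let $\mathcal O\subset\R^d$ be a bounded domain, and consider
\[
 \begin{cases}
 \dfrac{\partial^2u}{\partial t^2}-\Delta u+\displaystyle\int_0^t m(s)\Delta u(t-s)\,ds=0,&x\in\mathcal O,\ t>0,\\[2mm]
 u=0,&x\in\partial\mathcal O,\ t>0.
 \end{cases}
\]
This is the principal model of \cite{Bomisso}, with zero prehistory. Let $\lambda_j$ be the Dirichlet eigenvalues. For each $j$, an $L^1$-dense set of smooth kernels admits a superstable standing wave in the $j$th eigenspace. For every kernel, a solution with a nonzero component in that eigenspace satisfies $E(t)\ge c(1+t)^{-4\sqrt{\lambda_j}\,t}$. A solution with components in two different eigenspaces is never superstable. The same statements hold for the viscoelastic clamped plate, where $A=\Delta^2$ with form domain $H_0^2(\mathcal O)$. By contrast, the operator $1-\Delta$ on $\R^d$ has no eigenvalue, so the conjecture holds for it.
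\end{example}

\subsection{Fast kernels and the transfer principle}

\begin{corollary}[The threshold for the kernel]
\label{cor:threshold}
If $m(t)=O(e^{-Ct\log t})$ for every $C$, then each nonzero solution without prehistory satisfies $E(t)\ge c_1e^{-C_1t}$ for all $t\ge0$, with some $c_1,C_1>0$. On the other hand, for the wave equation of Example~\ref{ex:wave} and any fixed $C$, there is a smooth kernel with $m(t)=O(e^{-Ct\log t})$ that admits a superstable trajectory.
\end{corollary}
\begin{proof}
The first assertion follows from Theorems~\ref{thm:history}(i) and~\ref{thm:classification}(iii). For the second, fix one kernel from Theorem~\ref{thm:construction} for $\lambda=1$, with exponent $\theta$. Scaling it to $\lambda_j$ gives the exponent $\theta\sqrt{\lambda_j}$, which tends to infinity.
\end{proof}

The first assertion covers all compactly supported kernels and the kernels $ce^{-t^p}$ with $p>1$. The scaling argument also shows that the factor $\sqrt{\lambda_*}$ in Theorem~\ref{thm:lower} has the correct order.

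\begin{remark}[Relation with the weighted-history transfer]
Under the hypotheses of \cite{Bomisso}, the squared norm of the semigroup from the history space with weight $w$ into the energy space is comparable to
\[
 \rho_w(t)=\operatorname*{ess\,sup}_{r\ge0}\frac{m(r+t)}{m(r)w(r)}.
\]
Let $m$ be positive and superexponential, and take $w=1+1/m$. Then $\rho_w(t)\le m(t)$. Data with $\xi=0$ belong to every weighted space, and by Theorem~\ref{thm:classification} those with $u_0\ne0$ and $v_0=0$ decay at most exponentially. Hence the transfer principle for operator norms fails for these kernels. Theorem~\ref{thm:construction} shows that it can survive along single trajectories, in the form $\log E(t)\sim\log m(t)$. In particular, the bound $E(t)\ge c\,m(t)$ of \cite{ContiPata} can be attained on the logarithmic scale by a superexponential kernel.
\end{remark}

\section{Conclusion}
\label{sec:conclusion}

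The fastest order of energy decay in linear viscoelasticity without prehistory is $e^{-\theta t\log t}$, rather than exponential. A lower bound of this order holds at every time, for every admissible kernel and every nonzero solution. When the elastic operator has an eigenvalue, the order is attained for a dense set of smooth kernels, so superstable trajectories exist. They are confined to one eigenspace. They disappear when the kernel is faster than $e^{-Ct\log t}$ for every $C$, even if the past grows exponentially.

We do not claim that the constant $4$ in Theorem~\ref{thm:lower} is optimal. For nonzero histories, the lower bound is proved along a sequence of times. Finite-energy histories that grow faster than every exponential are not covered, and we do not know whether they allow a faster decay.

\end{document}
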